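\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Cp}{\mathcal C_+}
\newcommand{\hS}{\hat\Sigma}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of Asymptotic Efficiency of Bootstrap Chain Estimators of Smooth Functionals of Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hS$ be the sample covariance of $n$ independent $N(0;\Sigma)$ vectors in $\R^d$, where $d\le n^\alpha$ and $\alpha<1$. Koltchinskii proved that, if $f$ has smoothness $s>\frac1{1-\alpha}$, then finitely many bootstrap corrections of $\langle f(\hS),B\rangle$ give an asymptotically normal and efficient estimator of $\langle f(\Sigma),B\rangle$. We give a short proof of this theorem. The bias operator preserves the polynomials of degree at most $N$, and a one-variable Bernstein inequality shows that it multiplies their supremum norm by $O(N^2d/n)$, at the price of halving the domain. This bound can be iterated, and Jackson's theorem transfers it to smooth functions. The random error is controlled by one gradient computation, once the bootstrap chain is written as a product of Gaussian matrices. The proof needs no lower bound on the spectrum of $\Sigma$, and it shows that about half as many corrections suffice.
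\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be independent $N(0;\Sigma)$ vectors in $\R^d$, with $\Sigma$ unknown. The quantity to be estimated is $\langle f(\Sigma),B\rangle$, where $f$ is a smooth function on the real line and $B$ is a symmetric matrix of bounded nuclear norm. Entries of $f(\Sigma)$ and bilinear forms of well separated spectral projections are of this type. When $d$ exceeds $\sqrt n$, the bias of the plug-in estimator can exceed $n^{-1/2}$. The main theorem of Koltchinskii \cite{K} says that iterated parametric bootstrap removes this bias at no cost in asymptotic variance. Our purpose is to prove that theorem, for the same estimator, by an elementary argument.

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and nuclear norms, and $\langle A,B\rangle={\rm tr}(AB^*)$. Gradients $\nabla$ are taken with respect to this inner product. The cone of positive semidefinite $d\times d$ matrices is $\Cp$. The letter $Z$ denotes a standard normal variable and $\Phi$ its distribution function. The sign $\lesssim$ hides a constant that depends only on the parameters $k$ and $s$ introduced below. We always assume $1\le d\le n$ and put
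$$
\delta:=\sqrt{d/n}.
$$
For $s>0$, the Besov space $B^s_{\infty,1}(\R)$ consists of the continuous functions with
$$
\|f\|_{B^s_{\infty,1}}:=\|f\|_{L_\infty}+\int_0^\infty t^{-s}\omega_r(f;t)\,\frac{dt}t<\infty,\qquad r=\lfloor s\rfloor+1,
$$
where $\omega_r$ is the $r$-th modulus of smoothness in the uniform norm. This norm is equivalent to the Littlewood--Paley norm used in \cite{K}; see \cite[Section 2.5.12]{Triebel}. The spaces decrease as $s$ grows. For $s>1$ their elements are continuously differentiable, with $\|f'\|_{L_\infty}\lesssim\|f\|_{B^s_{\infty,1}}$.

\subsection{Sample covariance and bias reduction}

Let $\hS:=n^{-1}\sum_{j=1}^nX_jX_j^*$. For a scalar or matrix valued function $g$ on $\Cp$ of at most polynomial growth, set
$$
\T g(\Sigma):=\E_\Sigma\, g(\hS),\qquad \B:=\T-\I,\qquad g_k:=\sum_{j=0}^k(-1)^j\B^jg,
$$
where $\I$ is the identity. As in \cite{K}, we call $\T$ the \emph{Wishart operator}, $\B$ the \emph{bias operator}, and the Markov chain with transition operator $\T$ the \emph{bootstrap chain}. The sum $(\I+\B)g_k$ telescopes, so
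\begin{equation}\label{telescope}
\E_\Sigma\, g_k(\hS)-g(\Sigma)=(-1)^k\B^{k+1}g(\Sigma).
\end{equation}
Applying this construction to $S\mapsto f(S)$ gives the estimator $\langle f_k(\hS),B\rangle$.

For $f\in C^1(\R)$, the map $S\mapsto f(S)$ is continuously differentiable on symmetric matrices. If $S=\sum_\lambda\lambda\Pi_\lambda$ is the spectral decomposition, its derivative is given by the Daleckii--Krein formula \cite[Section V.3]{Bhatia}
\begin{equation}\label{DK}
Df(S;H)=\sum_{\lambda,\mu}\frac{f(\lambda)-f(\mu)}{\lambda-\mu}\,\Pi_\lambda H\Pi_\mu ,
\end{equation}
where the quotient means $f'(\lambda)$ if $\lambda=\mu$. The efficient variance is
$$
\sigma_f^2(\Sigma;B):=2\|\Sigma^{1/2}Df(\Sigma;B)\Sigma^{1/2}\|_2^2 .
$$

\subsection{Overview of main results}

We consider the same loss functions as \cite{K}.

\begin{assumption}\label{loss}
The function $\ell:\R\to\R_+$ is even, vanishes at $0$, is convex and nondecreasing on $\R_+$, and satisfies $\ell(u)\le c_1e^{c_2|u|}$ for some $c_1,c_2>0$.
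\end{assumption}

Whenever $\sigma_f(\Sigma;B)>0$, denote the normalized error by
$$
\xi:=\frac{\sqrt n\,\langle f_k(\hS)-f(\Sigma),B\rangle}{\sigma_f(\Sigma;B)} .
$$

\begin{theorem}\label{main}
Let $\alpha\in(0,1)$, $a\ge1$, $\sigma_0>0$ and $d_n\le n^\alpha$. Let $f\in B^s_{\infty,1}(\R)$, and let $k\ge0$ be an integer such that
\begin{equation}\label{cond}
\min(s,2k+2)>\frac1{1-\alpha}.
\end{equation}
Let $\Theta_n$ be the set of pairs $(\Sigma,B)$ in dimension $d_n$ with $\|\Sigma\|\le a$, $\|B\|_1\le1$ and $\sigma_f(\Sigma;B)\ge\sigma_0$. Then, as $n\to\infty$,
$$
\sup_{\Theta_n}\,\sup_{x\in\R}\bigl|\Prob_\Sigma\{\xi\le x\}-\Phi(x)\bigr|\to0
\qquad\text{and}\qquad
\sup_{\Theta_n}\bigl|\E_\Sigma\ell(\xi)-\E\ell(Z)\bigr|\to0
$$
for every $\ell$ satisfying Assumption \ref{loss}.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{K} (Theorem 3 there; we use the numbering of the arXiv version). That theorem assumes $\|\Sigma^{-1}\|\le a$ in addition, and requires $\frac1{1-\alpha}<k+1+\beta\le s$ for some $\beta\in(0,1]$. The last condition forces $k\ge0$ and implies \eqref{cond}, because $k+1+\beta\le2k+2$.
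\end{remark}

Theorem \ref{main} is deduced from the following expansion, valid for every $n$.

\begin{theorem}\label{expansion}
Let $k\ge0$ be an integer, $1<s\le2k+2$ and $\rho:=\min(s-1,1)$. Suppose that
$$
K:=\|f\|_{B^s_{\infty,1}}\|B\|_1(\|\Sigma\|\vee1)^s\in(0,\infty).
$$
Then
$$
\langle f_k(\hS)-f(\Sigma),B\rangle=\langle Df(\Sigma;B),\hS-\Sigma\rangle+b+\frac{\zeta}{\sqrt n},
$$
where the number $b$ and the centered random variable $\zeta$ satisfy
$$
|b|\le CK\delta^s,\qquad
\E\exp\Bigl\{\frac{\lambda\zeta}{CK\delta^\rho}\Bigr\}\le3e^{\lambda^2}\quad\text{for }|\lambda|\le\sqrt d .
$$
The constant $C$ depends only on $k$ and $s$.
\end{theorem}

\begin{corollary}\label{BE}
If, in addition, $n\ge2$, $d\ge\log n$ and $\sigma_f(\Sigma;B)>0$, then
$$
\sup_{x\in\R}\bigl|\Prob_\Sigma\{\xi\le x\}-\Phi(x)\bigr|
\lesssim\frac1{\sqrt n}+\frac K{\sigma_f(\Sigma;B)}\Bigl(\sqrt n\,\delta^s+\delta^\rho\sqrt{\log n}\Bigr).
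$$
\end{corollary}

\begin{remark}
For $s=k+1+\beta$ and $d\le n^\alpha$, this gives the rate in the quantitative form of the main theorem, \cite[Theorem 11]{K}, with no dependence on $\|\Sigma^{-1}\|$. We do not track how the constants grow with $k$.
\end{remark}

The proof of Theorem \ref{expansion} rests on two observations.

The first concerns the bias. Since $\B$ preserves the degree of a polynomial, a bound on $\B$ for polynomials in the supremum norm can be applied repeatedly. Lemma \ref{key} is such a bound, and it is proved by restricting the polynomial to a line. One then needs neither a formula for $\B^k$ nor estimates of higher derivatives of $\B^jf$.

The second concerns the random error. Since $\T$ fixes affine functions, the bootstrap corrections act only on the first order Taylor remainder. We realize each bootstrap step as right multiplication of the data matrix by an $n\times n$ Gaussian matrix. The gradient of the corrected remainder with respect to the data can then be written down in one line, and no random matrix square root is differentiated.

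The variance $\sigma_f^2$ cannot be improved. Let $\mathcal S_B(d;a;\sigma_0)$ be the set of covariances in dimension $d$ with $\|\Sigma\|<a$, $\|\Sigma^{-1}\|<a$ and $\sigma_f(\Sigma;B)>\sigma_0$. The next result is \cite[Theorem 4]{K}. We include its proof in Section \ref{sec:lower} so that the claim of efficiency is complete; the method there is not new.

\begin{theorem}\label{lower}
Let $f\in B^s_{\infty,1}(\R)$ with $s>1$, let $a>a'>1$ and $\sigma_0'>\sigma_0>0$, and let $d_n$ be arbitrary (here $d_n>n$ is allowed). Then
$$
\liminf_{n\to\infty}\ \inf_{T_n}\ \inf_B\ \sup_{\Sigma\in\mathcal S_B(d_n;a;\sigma_0)}
\frac{n\,\E_\Sigma(T_n-\langle f(\Sigma),B\rangle)^2}{\sigma_f^2(\Sigma;B)}\ge1 .
$$
Here $T_n$ ranges over all estimators, $B$ ranges over the matrices with $\|B\|_1\le1$ and $\mathcal S_B(d_n;a';\sigma_0')\ne\emptyset$, and $\inf\emptyset=+\infty$.
\end{theorem}

\subsection{Related results}

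The estimator, and the plan of separating a linear term, a bias and a remainder to which Gaussian concentration applies, come from \cite{K}. The proof given there passes to orthogonally invariant functions through a lifting operator, derives an integral representation of $\B^k$, and estimates the mixed derivatives that arise, using the higher order theory of operator functions.

Koltchinskii and Zhilova \cite{KZ} replaced this by a calculus of random homotopies, which bounds H\"older norms of the functions $\B^jg$; see also \cite{K22}. Their results cover general H\"older functionals and an unknown mean, which we do not consider. Liu and Sch\"afer \cite{LS} recently obtained a bias of order $\delta^{k+2}$ for the same correction in sketched ridge regression. Other estimators, based on the jackknife \cite{K25} or on Taylor expansions and sample splitting \cite{KL,CK}, are also efficient under weak assumptions, but those results do not concern $f_k(\hS)$. We do not address the conjecture of \cite{K25} that, for $f_k(\hS)$, the dimension can be replaced by the effective rank.

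Polynomials have been used in this subject before. Jiao and Han \cite{JH} studied the iterated bootstrap in the binomial model, where $\T$ is the Bernstein operator, by means of approximation theory. Sch\"afer \cite{Sch} used the invariance of moment polynomials under nonparametric resampling, together with polynomial approximation, and analyzed the resampling operator through the partition lattice. The action of $\T$ on invariant polynomials is classical \cite{LM}. In fixed dimension, it is also classical that each bootstrap iteration gains a factor $1/n$ \cite{HM}.

Applying Bernstein's inequality along lines in a space of operators, one dyadic piece at a time, is the method of Aleksandrov and Peller \cite{AP}, also used in \cite{K}. Lemma \ref{holder} is a polynomial version of their argument. Proving a bound for polynomials by a Markov or Bernstein inequality, and then extending it to smooth functions, is also the pattern of the polynomial method in random matrix theory \cite{CGTV,CGV}. To our knowledge, the new points are Lemma \ref{key} with its iteration, and the use of the product representation in Section \ref{sec:conc}.

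\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian matrices}

Let $G$ be a $d\times n$ matrix of independent standard normal entries, and let $W:=GG^*/n$. Then $\hS$ has the law of $\Sigma^{1/2}W\Sigma^{1/2}$, and $\E W=I$. With probability at least $1-2e^{-t^2/2}$, all singular values of $G$ lie within $\sqrt d+t$ of $\sqrt n$ \cite[Theorem II.13]{DS}. To put this in a convenient form, let
$$
U:=1+\|W^{1/2}-I\|/\delta,\qquad V:=\sqrt d\,(U-2)_+ .
$$
Then $\Prob\{V>t\}\le2e^{-t^2/2}$, so $\E e^{V^2/4}\le3$. Since $U^2\le8+2V^2/d$,
\begin{equation}\label{U}
\E e^{\mu U^2}\le3e^{8\mu}\qquad\text{for }0\le\mu\le d/8 .
\end{equation}
With $\tau=\|W^{1/2}-I\|=\delta(U-1)$, we have $\|W-I\|\le\tau(2+\tau)$. Hence
\begin{equation}\label{W}
\|W\|^{1/2}\le1+\delta U,\qquad\|W-I\|\le\delta U^2,\qquad\|W-I\|\le3\delta U\ \text{ if }\delta U\le1 .
\end{equation}

We also use the Maurey--Pisier inequality \cite[Theorem 2.2]{Pisier}: if $F$ is continuously differentiable and $F(G)$ is integrable, then
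\begin{equation}\label{MP}
\E\exp\{F(G)-\E F(G)\}\le\E\exp\Bigl\{\frac{\pi^2}8\|\nabla F(G)\|_2^2\Bigr\}.
\end{equation}

\subsection{Polynomials and Besov spaces}

The following inequalities of Bernstein type are classical.

\begin{lemma}\label{bernstein}
Let $q$ be a polynomial of degree at most $N$, $N\ge1$, with $|q|\le1$ on $[-1,1]$. Then $|q^{(j)}(0)|\le(eN)^j$ for $j\ge1$, and $|q(x)|\le(3|x|)^N$ for $|x|\ge1$.
\end{lemma}

\begin{proof}
Write $z\in\mathbb C$ as $(w+w^{-1})/2$ with $|w|=e^{-\theta}\le1$. The function $w^Nq((w+w^{-1})/2)$ is a polynomial in $w$ bounded by $1$ on the unit circle, so $|q(z)|\le e^{N\theta}$. Also $\sinh\theta\le|z|$. This gives $e^\theta\le1+2|z|$, which proves the second claim. It also gives $\theta\le|z|$, and Cauchy's estimate on $|z|=j/N$ yields $|q^{(j)}(0)|\le j!\,(eN/j)^j\le(eN)^j$.
\end{proof}

From here to the end of Section \ref{sec:conc}, we take $k,s,\rho$ as in Theorem \ref{expansion}, assume
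\begin{equation}\label{normalize}
\|f\|_{B^s_{\infty,1}}\le1,\qquad\|B\|_1\le1,\qquad\|\Sigma\|\le1,
\end{equation}
and set $g(S):=\langle f(S),B\rangle$ and $L:=2^{k+3}$.

By Jackson's theorem \cite[Chapter 7]{DL}, for $N\ge r$ there is a polynomial of degree at most $N$ within $C_r\,\omega_r(f;L/N)$ of $f$ on $[-L,L]$. Take these polynomials for $N=2^i$, using the zero polynomial while $2^i<r$, and form their successive differences. This gives polynomials $p_i$ of degree at most $2^i$ such that
\begin{equation}\label{jackson}
f=\sum_{i\ge0}p_i\ \text{ on }[-L,L],\qquad\sum_{i\ge0}2^{is}\eps_i\lesssim1,\qquad\eps_i:=\max_{[-L,L]}|p_i| .
\end{equation}
The function $P_i(S):=\langle p_i(S),B\rangle$ is a polynomial of degree at most $2^i$ in the entries of $S$. For symmetric $S$ with $\|S\|\le L$, we have $|P_i(S)|\le\eps_i$ and $g(S)=\sum_iP_i(S)$.

\subsection{The first derivative}

By \eqref{DK}, $\nabla g(S)=Df(S;B)$.

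\begin{lemma}\label{holder}
For every symmetric $S$, $\|\nabla g(S)\|_2\lesssim1$ and $\|\nabla g(S)-\nabla g(\Sigma)\|_2\lesssim\|S-\Sigma\|^\rho$.
\end{lemma}

\begin{proof}
Formula \eqref{DK} gives $\|\nabla g(S)\|_2\le\|f'\|_{L_\infty}\|B\|_2\lesssim1$. For the second claim we may therefore assume $\|S-\Sigma\|\le1$.

If $A,H,H'$ are symmetric, $\|A\|\le L-2$ and $\|H\|,\|H'\|\le1$, then $|P_i(A+tH+t'H')|\le\eps_i$ for $t,t'\in[-1,1]$. Lemma \ref{bernstein}, applied in $t$ and then in $t'$, gives
$$
|DP_i(A;H)|\le e2^i\eps_i,\qquad|D^2P_i(A;H,H')|\le e^24^i\eps_i .
$$
Thus $\sum_iP_i$ can be differentiated termwise for $\|A\|<L-2$. Since $\|H\|\le\|H\|_2$,
$$
\|\nabla P_i(S)-\nabla P_i(\Sigma)\|_2\le e^22^i\eps_i\min(1,2^i\|S-\Sigma\|)\le e^22^{i(1+\rho)}\eps_i\|S-\Sigma\|^\rho .
$$
Sum over $i$, using \eqref{jackson} and $1+\rho\le s$.
\end{proof}

\section{Bounds on the bias}\label{sec:bias}

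In this section we prove the following estimate.

\begin{proposition}\label{bias}
Under \eqref{normalize}, $|\B^{k+1}g(\Sigma)|\lesssim\delta^s$.
\end{proposition}

Let $\mathcal P_N$ be the space of real polynomials of degree at most $N$ in the entries of a symmetric $d\times d$ matrix. Put $c_0:=1/(16e)$ and
$$
\|P\|_{[R]}:=\sup\{|P(S)|:S\in\Cp,\ \|S\|\le R\}.
$$

\begin{lemma}\label{key}
The operator $\B$ maps $\mathcal P_N$ into itself. If $1\le N\le c_0/\delta$, then, with an absolute constant $C$,
$$
\|\B P\|_{[R]}\le C(N\delta)^2\|P\|_{[2R]}\qquad\text{for all }P\in\mathcal P_N,\ R>0 .
$$
\end{lemma}

\begin{proof}
The variable $P(\hS)$ is a linear combination of monomials of even degree $2m\le2N$ in the coordinates of the observations. By Wick's formula, the mean of such a monomial is a polynomial of degree at most $m$ in the entries of the covariance. This proves the first claim.

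For the second, assume $\|P\|_{[2R]}=1$ and fix $S\in\Cp$ with $\|S\|\le R$. Write $W-I=uH$, where $u=\|W-I\|$ and $\|H\|=1$, and consider
$$
q(t):=P\bigl(S^{1/2}(I+tH)S^{1/2}\bigr).
$$
For $|t|\le1$ the spectrum of $I+tH$ lies in $[0,2]$, so $|q(t)|\le1$. Lemma \ref{bernstein} gives, whatever the size of $u$,
$$
|q(u)-q(0)-uq'(0)|\le\sum_{j\ge2}\frac{(eNu)^j}{j!}\le(eNu)^2e^{eNu}\le(eN\delta)^2U^4e^{U^2/16},
$$
where we used $u\le\delta U^2$. Now $\E q(u)=\T P(S)$ and $q(0)=P(S)$, while
$$
uq'(0)=\langle\nabla P(S),S^{1/2}(W-I)S^{1/2}\rangle
$$
has mean zero. Take expectations and apply \eqref{U} with $\mu=1/8$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
If $\delta>c_0$, the bound $|\B^{k+1}g|\le2^{k+1}$ suffices. Otherwise choose $N=2^m$ with $N\le c_0/\delta<2N$, and write $g=\sum_{i\le m}P_i+\psi$.

Apply Lemma \ref{key} $k+1$ times to each $P_i$. Since $2^{k+1}\le L$, $2^i\delta\le1$ and $s\le2k+2$,
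$$
\sum_{i\le m}|\B^{k+1}P_i(\Sigma)|\lesssim\sum_{i\le m}(2^i\delta)^{2k+2}\eps_i\le\delta^s\sum_{i\le m}2^{is}\eps_i\lesssim\delta^s .
$$

It remains to treat $\psi$. If $\|S\|\le L$, then $|\psi(S)|\le\sum_{i>m}\eps_i\lesssim N^{-s}$. For larger $S$, apply the second bound of Lemma \ref{bernstein} to $\sum_{i\le m}p_i$, which is $\lesssim1$ on $[-L,L]$, and recall that $|f|\le1$. Together these give
$$
|\psi(S)|\lesssim N^{-s}+(3/L)^N\nu(S)\quad\text{on }\Cp,\qquad\text{where }\nu(S):=\|S\|^N .
$$
By \eqref{U} and \eqref{W}, $\E\|W\|^N\le\E e^{N\delta U^2}\le3e<9$, so $\T\nu\le9\nu$. The operator $\T$ is positive and fixes constants. Hence
$$
|\B^{k+1}\psi(\Sigma)|\le(\T+\I)^{k+1}|\psi|(\Sigma)\lesssim2^{k+1}N^{-s}+10^{k+1}(3/8)^N\lesssim N^{-s}\lesssim\delta^s .\qedhere
$$
\end{proof}

\section{Concentration of the remainder}\label{sec:conc}

Fix $\Sigma$ and let
$$
h(S):=g(S)-g(\Sigma)-\langle\nabla g(\Sigma),S-\Sigma\rangle .
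$$
The function $g-h$ is affine, so $\B(g-h)=0$ and $g_k=(g-h)+h_k$. Therefore
\begin{equation}\label{split}
g_k(\hS)-g(\Sigma)=\langle\nabla g(\Sigma),\hS-\Sigma\rangle+h_k(\hS).
\end{equation}

\begin{proposition}\label{conc}
Under \eqref{normalize}, there is $C=C(k,s)$ such that $\zeta:=\sqrt n\,(h_k(\hS)-\E h_k(\hS))$ satisfies
$$
\E\exp\{\lambda\zeta/(C\delta^\rho)\}\le3e^{\lambda^2}\qquad\text{for }|\lambda|\le\sqrt d .
$$
\end{proposition}

\begin{proof}
Write $\hS=AA^*$ with $A:=n^{-1/2}\Sigma^{1/2}G$. We will show that $F_j(G):=\sqrt n\,\T^jh(AA^*)$ satisfies
\begin{equation}\label{grad}
\|\nabla F_j(G)\|_2\lesssim\delta^\rho U,\qquad0\le j\le k .
\end{equation}
This is enough. Indeed, $F(G):=\sqrt n\,h_k(AA^*)$ is a linear combination of $F_0,\dots,F_k$ with coefficients depending only on $k$, so $\|\nabla F\|_2\le C_1\delta^\rho U$. With $C=\pi C_1$, inequalities \eqref{MP} and \eqref{U} bound the expectation in question by $\E e^{\lambda^2U^2/8}\le3e^{\lambda^2}$.

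\emph{Step 1: the chain as a product.} Let $Y_1,\dots,Y_k$ be $n\times n$ matrices with $N(0;1/n)$ entries, all independent of each other and of $G$. Let $\E_Y$ denote expectation over these matrices. For a fixed $d\times n$ matrix $A'$, the columns of $\sqrt n\,A'Y_j$ are independent $N(0;A'A'^*)$ vectors. Consequently
$$
S_j:=AM_jA^*,\qquad M_j:=(Y_1\cdots Y_j)(Y_1\cdots Y_j)^*,\qquad M_0:=I,
$$
is a bootstrap chain started at $S_0=\hS$, and $F_j(G)=\sqrt n\,\E_Yh(S_j)$.

By \eqref{U} and \eqref{W} with $d=n$, we have $\E\|M_j\|^2\le(\E\|Y_1Y_1^*\|^2)^j\lesssim1$. Also, given $S_{j-1}$, the increment $S_j-S_{j-1}$ has the law of $S_{j-1}^{1/2}(W'-I)S_{j-1}^{1/2}$, with $W'$ an independent copy of $W$. Its conditional second moment in operator norm is thus $\lesssim\delta^2\|S_{j-1}\|^2$, and induction on $j$ gives
\begin{equation}\label{steps}
\E_Y\|S_j-\hS\|^2\lesssim\delta^2\|\hS\|^2 .
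\end{equation}

\emph{Step 2: the gradient.} The gradient $\nabla h=\nabla g-\nabla g(\Sigma)$ is bounded and continuous, so we may differentiate under $\E_Y$:
$$
\nabla F_j(G)=2\,\E_Y\bigl[\Sigma^{1/2}\,\nabla h(S_j)\,AM_j\bigr].
$$
Since $\|\Sigma\|\le1$ and $\|A\|\le\|W\|^{1/2}\le1+\delta U$, the Cauchy--Schwarz inequality yields
$$
\|\nabla F_j(G)\|_2\lesssim(1+\delta U)\bigl(\E_Y\|\nabla h(S_j)\|_2^2\bigr)^{1/2}.
$$
If $\delta U>1$, the right side is $\lesssim\delta U$ by the first bound of Lemma \ref{holder}. If $\delta U\le1$, then $\|\hS\|\le4$ and $\|\hS-\Sigma\|\le3\delta U$ by \eqref{W}, so \eqref{steps} gives $\E_Y\|S_j-\Sigma\|^2\lesssim(\delta U)^2$. In this case the right side is $\lesssim(\delta U)^\rho$, by the second bound of Lemma \ref{holder} and Jensen's inequality. As $\delta\le1\le U$, both cases give \eqref{grad}.
\end{proof}

\section{Normal approximation}\label{sec:normal}

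\begin{proof}[Proof of Theorem \ref{expansion}]
Put $a:=\|\Sigma\|\vee1$. The operator $\T$ commutes with dilations, and $\|f(a\,\cdot)\|_{B^s_{\infty,1}}\le a^s\|f\|_{B^s_{\infty,1}}$. Replacing $\Sigma$ by $\Sigma/a$ and $f$ by $f(a\,\cdot)$, and then using linearity in $f$ and $B$, we reduce to \eqref{normalize} with $1$ in place of $K$. Now use \eqref{split}. By \eqref{telescope},
$$
b:=\E h_k(\hS)=(-1)^k\B^{k+1}g(\Sigma),
$$
and Propositions \ref{bias} and \ref{conc} give the two bounds.
\end{proof}

Write $\sigma:=\sigma_f(\Sigma;B)$. Theorem \ref{expansion} says that
\begin{equation}\label{xi}
\xi=\eta+\frac{\sqrt n\,b+\zeta}\sigma,\qquad\eta:=\frac{\sqrt n}\sigma\langle Df(\Sigma;B),\hS-\Sigma\rangle .
\end{equation}
Let $\mu_i$ be the eigenvalues of $\sigma^{-1}\Sigma^{1/2}Df(\Sigma;B)\Sigma^{1/2}$, so that $\sum_i\mu_i^2=1/2$. Then $\sqrt n\,\eta$ is a sum of $n$ independent copies of $Q:=\sum_i\mu_i(Z_i^2-1)$, where the $Z_i$ are independent standard normal variables. For $|\lambda|\le1/4$,
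\begin{equation}\label{Q}
\log\E e^{\lambda Q}=\sum_i\Bigl(-\lambda\mu_i-\tfrac12\log(1-2\lambda\mu_i)\Bigr)=\frac{\lambda^2}2+O(|\lambda|^3),
\end{equation}
with an absolute constant in the error term.

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $s$ by $\min(s,2k+2)$, we may assume $\frac1{1-\alpha}<s\le2k+2$. It suffices to prove both limits along an arbitrary sequence of pairs in $\Theta_n$, with $n$ running through an arbitrary subsequence. Along it, $K/\sigma$ is bounded and $\delta\to0$.

By \eqref{Q}, $\E e^{\lambda\eta}\to e^{\lambda^2/2}$ for every real $\lambda$. In particular, $\eta$ converges to $Z$ in distribution. By Theorem \ref{expansion},
$$
\sqrt n\,|b|\le CKn^{(1-(1-\alpha)s)/2}\to0,\qquad\E\exp\{|\zeta|/(CK\delta^\rho)\}\le6e .
$$
Hence $\xi-\eta\to0$ in probability, and $\limsup\E e^{\lambda|\xi-\eta|}<\infty$ for every $\lambda>0$.

It follows that $\xi$ converges to $Z$ in distribution. Since $\Phi$ is continuous, the distribution functions converge uniformly. By the Cauchy--Schwarz inequality, $\limsup\E e^{2c_2|\xi|}<\infty$, so $\limsup\E\ell^2(\xi)<\infty$. As $\ell$ is continuous, uniform integrability gives $\E\ell(\xi)\to\E\ell(Z)$.
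\end{proof}

\begin{proof}[Proof of Corollary \ref{BE}]
By \eqref{Q}, $\E|Q|^3$ is bounded by an absolute constant, so the Berry--Esseen theorem gives $\sup_x|\Prob\{\eta\le x\}-\Phi(x)|\lesssim n^{-1/2}$. Theorem \ref{expansion} with $\lambda=\pm\sqrt{\log n}$ and Markov's inequality show that $|\zeta|\le2CK\delta^\rho\sqrt{\log n}$ with probability at least $1-6/n$. The claim follows from \eqref{xi}, since $\Phi$ is $1$-Lipschitz.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We follow \cite{K} in applying the van Trees inequality \cite{GL} to a least favorable line of covariances. For a smooth model indexed by $t\in[-c,c]$ with Fisher information $J(t)$, a smooth function $\varphi$, and the prior density $w(t)=c^{-1}\cos^2(\pi t/(2c))$, it states that every estimator $T$ satisfies
$$
\int\E_t(T-\varphi(t))^2\,w(t)\,dt\ \ge\ \frac{\bigl(\int\varphi'(t)w(t)\,dt\bigr)^2}{\int J(t)w(t)\,dt+\pi^2/c^2}.
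$$

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume $s\le2$. Take any sequence of estimators $T_n$, admissible matrices $B$ and covariances $\Sigma_0\in\mathcal S_B(d_n;a';\sigma_0')$. Put $g=\langle f(\cdot),B\rangle$ and $\sigma=\sigma_f(\Sigma_0;B)$. Fix $c>0$, and for $|t|\le c$ define
$$
H:=\frac2\sigma\,\Sigma_0^{1/2}\nabla g(\Sigma_0)\Sigma_0^{1/2},\qquad
\Sigma_t:=\Sigma_0^{1/2}\Bigl(I+\frac{tH}{\sqrt n}\Bigr)\Sigma_0^{1/2},\qquad
\varphi(t):=\frac{\sqrt n}\sigma\,g(\Sigma_t).
$$
Then $\|H\|_2^2=2$ and $\varphi'(0)=\|H\|_2^2/2=1$. All the limits below are uniform in $|t|\le c$.

We have $\|\Sigma_t-\Sigma_0\|\to0$. Lemma \ref{holder} does not involve the restriction $d\le n$; after rescaling, it shows that $\|\nabla g(\Sigma_t)-\nabla g(\Sigma_0)\|_2\to0$ and that these gradients are bounded in $\|\cdot\|_2$. Hence $\varphi'(t)\to1$ and $\sigma_f(\Sigma_t;B)/\sigma\to1$. In particular, $\Sigma_t\in\mathcal S_B(d_n;a;\sigma_0)$ for large $n$.

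The Fisher information of the sample is $J(t)=\frac12\|(I+tH/\sqrt n)^{-1}H\|_2^2\to1$. The van Trees inequality, applied to $\sqrt n\,T_n/\sigma$, now gives
$$
\sup_{|t|\le c}\frac{n\,\E_{\Sigma_t}(T_n-g(\Sigma_t))^2}{\sigma_f^2(\Sigma_t;B)}\ge\frac{1+o(1)}{1+\pi^2/c^2}.
$$
Let $n\to\infty$ and then $c\to\infty$.
\end{proof}

\end{document}
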